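\documentclass[12pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools, amssymb, amsmath, amsthm}
\usepackage[round]{natbib}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\normalfont\filcenter}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\normalfont\bfseries\filright}{\thesubsection.}{.5em}{}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\langle#1\right\rangle}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}
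\title{Revealed Targets and Short Cycles in Diverse Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schur choice rule of Echenique, Mekonnen, and Yenmez admits a class that is as close as possible to a target distribution, and uses priorities to select among such classes. Its known characterization takes the target as given and excludes revealed-priority cycles of every length. We dispense with both requirements. For a given target, it is enough to exclude cycles of length two and three, and we determine exactly when length two suffices. When no target is given, we characterize Schur rules by axioms that mention neither a target nor a priority ranking. With $n\geq 3$ types and $q\geq 3$ seats, each axiom involves at most $\min\{n,q+1\}$ applicant pools at a time. In all but small populations, no characterization can involve fewer.
\end{abstract}

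\newpage

\section{Introduction}

A school that cares about diversity will sometimes pass over a student with high priority in favor of one whose type is scarce in the entering class. An outside observer sees who applied and who was admitted. She may see neither the composition that the school is aiming for nor the way it ranks individual students. What must be true of the school's decisions if it pursues one distributional target and one priority ranking? And if it does not, how many decisions must she put side by side to prove it?

We study these questions in the model of \citet{emy24}, henceforth EMY. They use majorization to compare student bodies relative to a target distribution $r$. Their \emph{$r$-targeting Schur choice rule} admits the highest-priority class among those that are maximally diverse. Their main theorem says that a choice rule has this form, for some priority ranking, exactly when it wastes no seats, cannot improve $r$-diversity by exchanging two students, and has an acyclic revealed priority relation.

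That theorem asks two things of the observer. She must know the target, because two of the three axioms are stated in terms of $r$. She must also rule out cycles of arbitrary length. We show that neither is needed.

Our approach rests on one statistic. When a school admits one student and rejects another, count the other admitted students who share the first student's type, and subtract the number who share the second student's type. We call the difference the \emph{gap}. A school that accepts a gap of three reveals that its target for the first type exceeds its target for the second by at least three seats. If the difference in targets is exactly three, then the school also reveals that the first student has the higher priority. Gaps can be observed, and added up across decisions, without any knowledge of the target.

\textbf{There are three main results.} The first keeps the target fixed. We show that EMY's acyclicity axiom can be replaced by the absence of cycles of length two and three. In fact the weak axiom, which only excludes cycles of length two, is enough outside a knife-edge case that we describe exactly.

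The second result removes the target. We characterize the rules that are Schur rules for \emph{some} target and \emph{some} priority ranking, using non-wastefulness and two axioms on gaps. With $n$ types and $q$ seats, the axioms involve at most
\begin{equation}\label{eq:kappa}
\kappa(n,q)\coloneqq
\begin{cases}
2 & \text{if } n\leq 2 \text{ or } q\leq 2,\\
\min\{n,q+1\} & \text{otherwise}
\end{cases}
\end{equation}
applicant pools at a time, however many students there are. Hence a rule is a Schur rule as soon as any $\kappa(n,q)$ of its decisions could have come from one. Neither of these two results assumes anything about the population of students.

The third result is that $\kappa(n,q)$ is optimal for every $n$ and $q$. In any population with at least three students of each type and more than $q+2n$ students in total, some rule is not a Schur rule although any $\kappa(n,q)-1$ of its decisions could have come from one. Thus three decisions always suffice to refute a school that announces its target, whereas refuting a school that does not can take $\min\{n,q+1\}$ decisions.

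\subsection{Related Literature}

Controlled school choice goes back to \citet{as03}, and much of the later work concerns reserves and quotas \citep{hyy13,ehyy14}. The axiomatic study of diverse choice is due to \citet{ey15}. Their ideal-point, reserve, and quota rules already have distributional parameters that are derived from choice, and their online appendix treats endogenous priorities. We pursue the same aim for Schur rules.

The closest work is EMY, from whom we take the model, the rule, and the revealed priority relation. The same authors have since developed it in two directions. \citet{emy26a} extend the revealed-priority characterization to general distributional preferences. The preference remains a primitive, and the axiom remains full acyclicity. Example~\ref{ex:general} shows that our bound on cycle lengths is special to Schur rules, as it fails for other separable concave objectives. \citet{emy26b} study the maximally diverse selections for a given target. They show that these form a box of width one and relate them to largest-remainder apportionment. Our Lemmas~\ref{lem:cost} and~\ref{lem:frontier} restate this structure in the seat-by-seat language of apportionment \citep{by82}, and we do not claim them as new.

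Which cycles must be excluded is a classical question in revealed preference theory. The weak axiom suffices for demand with two goods \citep{rose58}, but not with three \citep{gale60}, where no bound on cycle lengths exists \citep{shafer77}. With a single type, Schur rules are responsive, and our first theorem reduces to a weak-axiom characterization of responsive choice, for which see \citet{cy18}. The difficulty with several types is that two students may never be compared on priority grounds.

Finally, adding gaps along cycles is an instance of cyclical monotonicity, as in \citet{afriat67} and \citet{rochet87}. The targets compatible with one decision form a convex subset of the simplex, so the theorem of \citet{helly23} already implies that $n$ pools suffice to test whether a compatible target exists. That argument does not deliver a priority ranking, the bound $q+1$, or the optimality of $\kappa(n,q)$.

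\section{Model}\label{sec:model}

\subsection{Preliminaries}

For $x\in\mathbb R^n$, write $\norm{x}\coloneqq\sum_i x_i$. The $i$-th unit vector is $\chi_i$, the set of probability vectors is $\Delta^{n-1}$, and $u\coloneqq(1/n,\ldots,1/n)$. We write $x>y$ when $x\geq y$ coordinatewise and $x\neq y$. A vector $x$ \emph{majorizes} $y$ if $\norm{x}=\norm{y}$ and, for each $k$, the $k$ largest coordinates of $x$ sum to at least as much as those of $y$. It does so \emph{strictly} if $y$ does not also majorize $x$.

\subsection{Setup}

A school has $q\geq 1$ seats and faces a finite population $\cS$ of students. To avoid trivialities, $\abs{\cS}>q$. Student $s$ has type $\tau(s)\in\cN\coloneqq\{1,\ldots,n\}$, and $\xi_i(S)$ is the number of type-$i$ students in $S$. A \emph{pool} is a subset of $\cS$. A \emph{choice rule} assigns to each pool $S$ a set $C(S)\subseteq S$ with $\abs{C(S)}\leq q$. A \emph{priority ranking} is a strict linear order on $\cS$.

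A \emph{target} is a vector $r\in\Delta^{n-1}$. For $y,z\in\Z^n_+$ with $\norm{y}=\norm{z}$, we say that $y$ is \emph{strictly more $r$-diverse} than $z$, written $y\rhd_r z$, if $z-\norm{z}r$ strictly majorizes $y-\norm{y}r$.\footnote{EMY define this relation through Robin Hood transfers. Their Proposition~1 gives the form used here, up to adding the same constant to all coordinates of both vectors.} The \emph{budget set} and the \emph{Schur frontier} of $x\in\Z^n_+$ are
\begin{align*}
B(x)&\coloneqq\{y\in\Z_+^n: y\leq x,\ \norm{y}\leq q\},\\
F_r(x)&\coloneqq\{y\in B(x):\text{no } z\in B(x)\text{ has } z>y \text{ or } z\rhd_r y\}.
\end{align*}

Given a priority ranking $P$, the \emph{$r$-targeting Schur choice rule} $C^P_r$ examines the students of a pool $S$ from highest to lowest priority. It admits a student when the distribution of those admitted so far, together with her, lies weakly below some element of $F_r(\xi(S))$. We call $C$ a \emph{Schur rule} if $C=C^P_r$ for some $r$ and $P$.

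It is convenient to describe the rule without the frontier. Let $k_S(s)$ be the rank of $s$, according to $P$, among the students of her own type in $S$, with rank one for the best.

\begin{lemma}\label{lem:cost}
$C^P_r(S)$ consists of the $\min\{q,\abs{S}\}$ students in $S$ with the lowest values of $k_S(s)-qr_{\tau(s)}$, with ties broken by $P$.
\end{lemma}

\section{Revealed Priorities for a Given Target}\label{sec:given}

Fix a target $r$. A \emph{comparison} made by $C$ is a triple $c=(s,s',S)$ with $s\in C(S)$ and $s'\in S\setminus C(S)$. We say that $s$, and her type, \emph{win} $c$, and that $s'$, and her type, \emph{lose} it. The \emph{swapped class} is $(C(S)\setminus\{s\})\cup\{s'\}$. The first two axioms are those of EMY.

\begin{axiom}
A choice rule $C$ is \textbf{non-wasteful} if $\abs{C(S)}=\min\{q,\abs{S}\}$ for all pools $S$.
\end{axiom}

\begin{axiom}
A choice rule $C$ \textbf{promotes $r$-targeting diversity} if in no comparison $(s,s',S)$ is the swapped class strictly more $r$-diverse than $C(S)$.
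\end{axiom}

Write $s\to_r s'$, and say that $s$ has \emph{revealed priority} over $s'$, if there is a comparison $(s,s',S)$ in which $C(S)$ is not strictly more $r$-diverse than the swapped class.

\begin{axiom}\label{ax:rp}
A choice rule $C$ satisfies \textbf{$r$-revealed preference of order $K$} if $\to_r$ has no cycle of length at most $K$.
\end{axiom}

We refer to order two as the \emph{weak axiom}. Theorem~1 of EMY states that $C=C^P_r$ for some $P$ if and only if $C$ satisfies the first two axioms and Axiom~\ref{ax:rp} of every order.

All of these notions can be expressed by counting classmates. For a comparison $c=(s,s',S)$, let
\[
w(c)\coloneqq\xi_{\tau(s)}\bigl(C(S)\setminus\{s\}\bigr),\qquad
\ell(c)\coloneqq\xi_{\tau(s')}\bigl(C(S)\setminus\{s\}\bigr),
\]
and define its \emph{gap} as $g(c)\coloneqq w(c)-\ell(c)$. If the two students have the same type, the gap is zero. Otherwise we call $c$ \emph{mixed}. In a mixed comparison won by type $i$ and lost by type $j$, with $y=\xi(C(S))$, we have $w(c)=y_i-1$ and $\ell(c)=y_j$.

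\begin{lemma}\label{lem:gap}
Let $C$ be non-wasteful. Then $C$ promotes $r$-targeting diversity if and only if
\begin{equation}\label{eq:gap}
g(c)\leq qr_{\tau(s)}-qr_{\tau(s')}\quad\text{for every comparison } c=(s,s',S).
\end{equation}
Suppose that it does, and call a comparison \emph{tight} if equality holds in \eqref{eq:gap}. Then:
\begin{enumerate}[label=$(\roman*)$]
\item $\xi(C(S))\in F_r(\xi(S))$ for every $S$, and $qr_j<\xi_j(C(S))+1$ whenever a type-$j$ student is rejected from $S$.
\item $s\to_r s'$ if and only if there is a tight comparison $(s,s',S)$.
\item $C=C^P_r$ if and only if the priority ranking $P$ extends $\to_r$.
\end{enumerate}
Moreover, $C^P_r$ is non-wasteful and satisfies \eqref{eq:gap} for every $P$.
\end{lemma}

The weak axiom is not always enough, as the following example shows.

\begin{example}\label{ex:rps}
Let $n=q=3$ and $r=u$. Each type $i$ has two students, $a_i$ and $b_i$. Pools of at most three students are admitted in full. From a larger pool in which all types are present, the school admits one student of each type, taking $a_i$ if she applies. Three pools remain, those of the form $\{a_i,b_i,a_{i+1},b_{i+1}\}$ with indices modulo three. From these the school rejects $b_{i+1}$. The rule is non-wasteful and promotes $u$-targeting diversity. Revealed priority runs only from $a_i$ to $b_i$ and from type $i$ to type $i+1$, so the weak axiom holds. Yet $b_1\to_u b_2\to_u b_3\to_u b_1$.
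\end{example}

In the example, any two types can be tied for the last seat, but all three never are. The next definition isolates this situation.

\begin{definition}\label{def:critical}
The target $r$ is \emph{critical} if there are $y\in F_r(\xi(\cS))$ and a set $I$ of three types such that $\sum_{i\in I}y_i=q$, $0<y_i<\xi_i(\cS)$ for all $i\in I$, and $y_i-qr_i$ is the same for all $i\in I$.
\end{definition}

\begin{theorem}\label{thm:three}
Fix a target $r$.
\begin{enumerate}[label=$(\roman*)$]
\item A choice rule $C$ is non-wasteful, promotes $r$-targeting diversity, and satisfies $r$-revealed preference of order three if and only if $C=C^P_r$ for some priority ranking $P$.
\item Statement $(i)$ holds with order two in place of order three if and only if $r$ is not critical.
\end{enumerate}
\end{theorem}

No target is critical when $n\leq 2$ or $q\leq 2$. In general, a critical target requires three of the numbers $qr_i$ to have the same fractional part, so the weak axiom suffices for almost every target. On the other hand, let $q\geq3$, and suppose that three types have at least two students each and at least $q+3$ students together. Then some $y$ divides all $q$ seats among them with $0<y_i<\xi_i(\cS)$, and $r=y/q$ is critical.

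The proof uses the students who are admitted when the whole population applies. Under the weak axiom they are never rejected, so they can fill out a test pool in which two given students compete for one seat. Along a shortest cycle, such a test can fail only for a pair of types that hold all $q$ seats between them. Two disjoint pairs of types cannot both do so, and hence a cycle of length four or more has a chord.

The argument relies on the specific form of $r$-targeting diversity. For other objectives there is no bound on cycle lengths, even with three seats.

\begin{example}\label{ex:general}
Let $q=3$ and let $K\geq4$ be even. Types $1,\ldots,K$ have two students each, and two further students have types of their own. Admitting either of the latter costs nothing. The first admission of type $i\leq K$ costs $\lceil i/2\rceil$, and the second costs $K+(\lfloor i/2\rfloor \bmod K/2)$. In the axioms, replace ``strictly more $r$-diverse'' by ``of strictly lower total cost.''

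Each positive cost occurs exactly twice, for types $i$ and $i+1$ modulo $K$. Let the school fill its seats at least cost, follow a fixed order within each type, and resolve each such tie in favor of $i$. Revealed priority then runs only downward within a type or from type $i$ to type $i+1$, so no cycle is shorter than $K$. The lower students of types $1,\ldots,K$ do form a cycle. A tie between first admissions is revealed by the pool of the two lower students and the two costless ones. A tie between second admissions is revealed by the pool of all four students of the two types.
\end{example}

\section{Revealed Targets}\label{sec:target}

We now suppose that no target is given. \textbf{Which choice rules are Schur rules?} Our axioms refer only to gaps, which depend on neither a target nor a ranking.

A \emph{chain} of length $L$ is a sequence of mixed comparisons $c_1,\ldots,c_L$ in which the type that loses $c_k$ wins $c_{k+1}$, for each $k<L$. It is \emph{closed} if the type that loses $c_L$ wins $c_1$. Its \emph{total gap} is $\sum_k g(c_k)$.

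\begin{axiom}\label{ax:target}
A choice rule has \textbf{consistent targets of order $K$} if every chain $c_1,\ldots,c_L$ with $L\leq K$ has total gap at most $w(c_1)$, and at most zero if it is closed.
\end{axiom}

The bound for closed chains says that no type is revealed to deserve more seats than itself. The other bound can be rewritten as
\[
g(c_2)+\cdots+g(c_L)\leq \ell(c_1).
\]
The left side is a number of seats to which the type that loses $c_1$ is revealed to be entitled, since it is favored by that much over some type. The right side is the number of seats it held when it lost $c_1$. So the axiom forbids turning a type away before its revealed entitlement is met.

\begin{example}
Let $q=2$, with three types of two students each. The school admits the best two applicants according to a ranking that puts type~1 first, type~2 next, and type~3 last. There are no closed chains. However, the school rejects a lone type-2 applicant in favor of a second type-1 student, and it admits a second type-2 student over a lone type-3 applicant. The latter decision entitles type~2 to a seat, which the former denies. Axiom~\ref{ax:target} fails at order two.
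\end{example}

The second axiom concerns cycles through students. Here the comparisons need not be mixed.

\begin{axiom}\label{ax:priority}
A choice rule has \textbf{consistent priorities of order $K$} if every sequence of comparisons $(s_1,s_2,S_1),(s_2,s_3,S_2),\ldots,(s_L,s_1,S_L)$ with $L\leq K$ has a negative total gap.
\end{axiom}

At order two, the axiom says that a school that chooses $s$ over $s'$ may reverse itself only if the composition of the rest of the class has shifted toward the type of $s$, relative to the type of $s'$. Recall $\kappa(n,q)$ from \eqref{eq:kappa}.

\begin{theorem}\label{thm:target}
Let $\kappa=\kappa(n,q)$. For a choice rule $C$, the following are equivalent.
\begin{enumerate}[label=$(\roman*)$]
\item $C=C^P_r$ for some target $r$ and some priority ranking $P$.
\item $C$ is non-wasteful, has consistent targets of order $\kappa$, and has consistent priorities of order $\min\{3,\kappa\}$.
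\item For any $\kappa$ pools, some Schur rule agrees with $C$ on those pools.
\end{enumerate}
\end{theorem}

In $(iii)$, the pools need not be distinct, and both the target and the ranking may vary with the pools. The theorem says that one target and one ranking then work everywhere. The proof constructs the target. It starts from the distribution admitted when everyone applies, and lowers the entries of certain types by one seat. This also tells us what choice reveals about the parameters.

\begin{proposition}\label{prop:ident}
Let $C$ be a Schur rule.
\begin{enumerate}[label=$(\roman*)$]
\item The targets $r$ for which $C=C^P_r$ for some $P$ are exactly the solutions in $\Delta^{n-1}$ of the linear inequalities \eqref{eq:gap}.
\item There are $h\in\Z^n_+$ with $\norm{h}\leq q$ and a ranking $P$ such that $C$ operates as follows. It first admits the best $h_i$ applicants of each type $i$, or all of them if there are fewer. It then proceeds in rounds until seats or applicants run out. In each round, it takes the best remaining applicant of each type and admits these students in the order $P$.
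\end{enumerate}
\end{proposition}

EMY show by example that a Schur rule need not be a reserve rule. Part $(ii)$ locates the difference. Every Schur rule has fixed reserves, but it allocates the open seats to types in turn, where a reserve rule allocates them by priority alone.

\section{How Many Pools Are Needed?}\label{sec:sharp}

Example~\ref{ex:rps} has consistent targets of every order and consistent priorities of order two, so the order three in Theorem~\ref{thm:target} cannot be lowered in general. One might still hope that different axioms could bring the number of pools below $\kappa(n,q)$. They cannot.

\begin{theorem}\label{thm:sharp}
Let $n$ and $q$ be arbitrary. Suppose that every type has at least three students and that $\abs{\cS}>q+2n$. Then there is a choice rule that is not a Schur rule, but that agrees with some Schur rule on any $\kappa(n,q)-1$ pools. If $\kappa(n,q)\geq3$, this rule is path independent.\footnote{That is, $C(S\cup S')=C(C(S)\cup S')$ for all pools $S$ and $S'$.}
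\end{theorem}

The rule in the theorem passes every test that examines fewer than $\kappa(n,q)$ pools at a time and that all Schur rules pass. So such tests cannot characterize Schur rules. When $\kappa(n,q)\geq 3$, they cannot do so even among path independent rules.

The construction seats $\kappa$ types around a table and hands out admissions in turn. Each type has one weak student, who yields her turn to the next type. In a Schur rule, there must be a point on the table where one round ends and the next begins, and no one yields across that point. Here there is no such point. But a single decision can eliminate only one of the $\kappa$ candidates, so it takes $\kappa$ decisions to eliminate them all.

\section{Conclusion}

The target of a Schur rule, like its priority ranking, can be treated as something that choice reveals. With a known target, cycles of length at most three carry the whole content of the revealed preference axiom. With an unknown target, the model is characterized by conditions on $\kappa(n,q)$ pools, and this number is exact.

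Our results use two features of EMY's model: types are observed, and the choice rule is defined on all pools. A characterization in which the types are also inferred from choice remains open. We have also not determined the exact number of pools for the small populations that Theorem~\ref{thm:sharp} excludes, where $\kappa(n,q)$ is an upper bound.

\newpage
\appendix
\section{Appendix}

Whenever a target $r$ is fixed, we write $t\coloneqq qr$. Thus $t\geq0$ and $\norm{t}=q$.

\subsection{On the Schur frontier}

A distribution $x$ has \emph{slots} $(i,k)$ for $i\in\cN$ and $1\leq k\leq x_i$. The \emph{cost} of slot $(i,k)$ is $k-t_i$. A distribution $y\leq x$ \emph{fills} the slots with $k\leq y_i$.

\begin{lemma}\label{lem:swap}
Let $y\in\Z_+^n$ with $\norm{y}=q$ and $y_i\geq1$, let $j\neq i$, and let $y'=y-\chi_i+\chi_j$. If $y_i-t_i>y_j+1-t_j$, then $y'\rhd_r y$. If $y_i-t_i<y_j+1-t_j$, then $y\rhd_r y'$. Under equality, neither relation holds.
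\end{lemma}

\begin{proof}
The vectors $y-t$ and $y'-t$ differ only in coordinates $i$ and $j$, and these have the same sum in both. In the first case, both coordinates of $y'-t$ lie strictly between those of $y-t$, so $y-t$ strictly majorizes $y'-t$. The second case is the first with the roles of $(y,i)$ and $(y',j)$ exchanged. Under equality, the two vectors are permutations of each other.
\end{proof}

\begin{lemma}\label{lem:frontier}
Let $\norm{x}>q$ and $y\in B(x)$. Then $y\in F_r(x)$ if and only if $\norm{y}=q$ and no filled slot costs more than an unfilled slot. In that case, every unfilled slot has a positive cost.
\end{lemma}

\begin{proof}
Let $y\in F_r(x)$. If $\norm{y}<q$, then $y+\chi_j\in B(x)$ for some $j$, which is impossible. If a filled slot of type $i$ costs more than an unfilled slot of type $j$, then $i\neq j$ and $y_i-t_i>y_j+1-t_j$. Lemma~\ref{lem:swap} then yields a strictly more $r$-diverse element of $B(x)$, which is also impossible.

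Conversely, let $y$ fill $q$ cheapest slots. The total cost of the slots filled by any $z\in B(x)$ with $\norm{z}=q$ is
\[
\sum_i\sum_{k=1}^{z_i}(k-t_i)=\frac12\sum_i(z_i-t_i)^2+\frac q2-\frac12\sum_it_i^2 .
\]
So $y$ minimizes $\sum_i(z_i-t_i)^2$ among such $z$. If one vector strictly majorizes another, it has a strictly larger sum of squares \citep[Chapter~3]{moa11}. Hence no $z\in B(x)$ has $z\rhd_r y$, and clearly none has $z>y$.

Finally, suppose that an unfilled slot of type $j$ has a nonpositive cost. Then $y_j\leq t_j-1$. All filled slots have nonpositive costs too, and $t\geq0$, so $y_i\leq t_i$ for all $i$. Summing gives $q\leq q-1$.
\end{proof}

\subsection{Proofs of Section \ref{sec:model}}

\begin{proof}[Proof of Lemma \ref{lem:cost}]
If $\abs{S}\leq q$, the frontier is $\{\xi(S)\}$ and everyone is admitted. Otherwise, let $\lambda$ be the $q$-th smallest cost among the slots of $\xi(S)$. Let $\underline y_i$ be the number of type-$i$ slots that cost less than $\lambda$, let $T$ be the set of types with a slot of cost $\lambda$, and let $m=q-\norm{\underline y}$. By Lemma~\ref{lem:frontier}, the frontier consists of the vectors $\underline y+\sum_{i\in T'}\chi_i$ with $T'\subseteq T$ and $\abs{T'}=m$.

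A distribution therefore lies below the frontier exactly when each type $i$ has at most $\underline y_i$ students, except for at most $m$ types in $T$ that have $\underline y_i+1$. So $C^P_r$ admits the best $\underline y_i$ students of each type $i$, together with the best $m$ of the students who have a type $i\in T$ and rank $\underline y_i+1$. This is the stated set.
\end{proof}

\subsection{Proofs of Section \ref{sec:given}}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
A comparison within a type is tight, and the swap does not change the distribution. For a mixed comparison won by $i$ and lost by $j$, with $y=\xi(C(S))$, inequality \eqref{eq:gap} reads
\begin{equation}\label{eq:slots}
y_i-t_i\leq y_j+1-t_j .
\end{equation}
The first assertion and $(ii)$ now follow from Lemma~\ref{lem:swap}. Inequality \eqref{eq:slots} compares the last filled slot of type $i$ with the first unfilled slot of type $j$, so $(i)$ follows from Lemma~\ref{lem:frontier}.

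Next consider $C^P_r$. By Lemma~\ref{lem:cost}, it is non-wasteful and admits the best $y_i$ applicants of each type $i$. So $s\mathrel{P}s'$ in every comparison $(s,s',S)$ within a type. In a mixed comparison, let $\bar s$ be the worst admitted student of type $i=\tau(s)$ and $\bar s'$ the best rejected student of type $j=\tau(s')$. Their values in Lemma~\ref{lem:cost} are the two sides of \eqref{eq:slots}. Hence \eqref{eq:slots} holds, and equality implies $\bar s\mathrel{P}\bar s'$, and so $s\mathrel{P}s'$. This proves the last assertion and the ``only if'' part of $(iii)$.

For the ``if'' part, let $P$ extend $\to_r$. Comparisons within a type are tight, so $C(S)$ consists of the best $y_i$ applicants of each type $i$. By \eqref{eq:slots}, the value $k_S(s)-t_{\tau(s)}$ of an admitted student is at most that of a rejected student. If the two values are equal, the comparison is tight and the admitted student has the higher priority. By Lemma~\ref{lem:cost}, $C(S)=C^P_r(S)$.
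\end{proof}

The next lemma is used for all three theorems. For a rule $C$, write
\[
Y^*\coloneqq C(\cS),\qquad y^*\coloneqq\xi(Y^*),\qquad R\coloneqq\cS\setminus Y^*.
\]

\begin{lemma}\label{lem:subst}
Let $C$ be non-wasteful and have consistent priorities of order two. If $S'\subseteq S$, then $C(S)\cap S'\subseteq C(S')$. In particular, the loser of any comparison belongs to $R$, and $C(S')=C(S)$ whenever $C(S)\subseteq S'\subseteq S$.
\end{lemma}

\begin{proof}
Suppose that $s\in C(S)\cap S'$ and $s\notin C(S')$. Both chosen sets then have $q$ elements. Let $y=\xi(C(S))$, $y'=\xi(C(S'))$, and $i=\tau(s)$. Any $s'\in C(S')\setminus C(S)$ gives two comparisons, $(s,s',S)$ and $(s',s,S')$. If some such $s'$ has type $i$, both gaps are zero, which violates Axiom~\ref{ax:priority}. Otherwise $y'_i\leq y_i-1$, so $y'_j\geq y_j+1$ for some $j$, and we may take $s'$ of type $j$. The total gap is
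\[
(y_i-1-y_j)+(y'_j-1-y'_i)\geq0,
\]
again a violation. The remaining assertions follow by taking $S=\cS$ and by non-wastefulness, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Lemma~\ref{lem:gap}, $C^P_r$ satisfies the axioms at every order.

\medskip
\noindent\emph{Sufficiency in $(i)$ and $(ii)$.}
Let $C$ be non-wasteful, promote $r$-targeting diversity, and satisfy the weak axiom. Write $\to$ for $\to_r$. If $\to$ is acyclic, it extends to a priority ranking $P$, and $C=C^P_r$ by Lemma~\ref{lem:gap}. So it is enough to prove that if $\to$ has a cycle, then its shortest cycle has length three and $r$ is critical.

By \eqref{eq:gap}, two comparisons $(s,s',S)$ and $(s',s,S')$ with a nonnegative total gap would both be tight, contrary to the weak axiom. Hence Lemma~\ref{lem:subst} applies. Let
\[
s_1\to s_2\to\cdots\to s_K\to s_1
\]
be a shortest cycle. Then $K\geq3$, and its members are distinct and belong to $R$. No two non-consecutive members are related by $\to$ in either direction, since that would give a shorter cycle.

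\begin{claim}\label{cl:types}
The members of the cycle have distinct types.
\end{claim}

\begin{proof}
Let $s,s'\in R$ be distinct students of the same type. Starting from $\cS$, delete the other students one at a time. By Lemma~\ref{lem:subst} and non-wastefulness, each deletion leads to at most one new admission. At the start neither $s$ nor $s'$ is admitted, and at the end at least one is. So at some stage exactly one is admitted, and $s\to s'$ or $s'\to s$. Thus non-consecutive members have different types.

Now suppose that two consecutive members, say $s_2$ and $s_3$, have the same type. Take a tight comparison $(s_1,s_2,S)$ and let $S'=S\cup\{s_3\}$. By Lemma~\ref{lem:subst}, $s_2\notin C(S')$. Then $s_3\notin C(S')$ as well, for otherwise $s_3\to s_2$. Hence $C(S')=C(S)$, and $(s_1,s_3,S')$ is a tight comparison. So $s_1\to s_3$, which shortens the cycle.
\end{proof}

Let $d_i\coloneqq y^*_i-t_i$, and let $i\neq j$ be types on the cycle. Tight comparisons have integer gaps, so $d_i-d_j$ is an integer. Type $j$ has a student in $R$. If $y^*_i\geq1$, then \eqref{eq:slots} for the pool $\cS$ gives $d_i\leq d_j+1$. If $y^*_i=0$, then $d_i\leq0<d_j+1$ by Lemma~\ref{lem:gap}$(i)$. Therefore the numbers $d_i$ on the cycle are either all equal, or take two values that differ by one. In the latter case, every type with the higher value has $y^*_i\geq1$.

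\begin{claim}\label{cl:test}
Let $A$ consist of two or three members of the cycle, and let $I$ be the set of their types. Suppose that the $d_i$, $i\in I$, are not all equal, or that $\sum_{i\in I}y^*_i<q$. Then $A$ can be split into nonempty sets $A^+$ and $A^-$ such that $s\to s'$ for all $s\in A^+$ and $s'\in A^-$.
\end{claim}

\begin{proof}
If the $d_i$, $i\in I$, are not all equal, let $X\subseteq Y^*$ consist of one student of each type in $I$ that has the higher value. Otherwise, let $X$ consist of one student of $Y^*$ whose type is not in $I$. In both cases $1\leq\abs{X}<\abs{A}$, and $\xi_i(Y^*\setminus X)-t_i$ is the same for all $i\in I$.

Consider the pool $(Y^*\setminus X)\cup A$. By Lemma~\ref{lem:subst}, all of $Y^*\setminus X$ is admitted, so exactly $\abs{X}$ members of $A$ are. Let $A^+$ be these and $A^-$ the rest. By Claim~\ref{cl:types}, the comparison between $s\in A^+$ of type $i$ and $s'\in A^-$ of type $j$ has gap $\xi_i(Y^*\setminus X)-\xi_j(Y^*\setminus X)=t_i-t_j$. So it is tight.
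\end{proof}

Suppose that $K\geq4$. The types of $\{s_1,s_3\}$ are disjoint from those of $\{s_2,s_4\}$, so one of these two pairs of types holds fewer than $q$ seats in $Y^*$. Claim~\ref{cl:test} then relates two non-consecutive members, a contradiction. Hence $K=3$, which proves $(i)$.

Now take $A=\{s_1,s_2,s_3\}$. However $A$ is split, some step of the cycle leads from $A^-$ to $A^+$. So the conclusion of Claim~\ref{cl:test} would violate the weak axiom. It follows that the three types have a common value $d_i=d$ and together hold all $q$ seats of $Y^*$. Each has $y^*_i<\xi_i(\cS)$ because $A\subseteq R$, and $y^*\in F_r(\xi(\cS))$ by Lemma~\ref{lem:gap}$(i)$.

It remains to check that each of the three types has a seat in $Y^*$. If one has none, then $d\leq0$, and the other two satisfy $y^*_i+y^*_j=q$. One step of the cycle joins these two types, say from $i$ to $j$. In the corresponding tight comparison, the admitted distribution $y$ satisfies
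\[
y_i-t_i=y_j+1-t_j>0\geq d
\]
by Lemma~\ref{lem:gap}$(i)$. Thus $y_i\geq y^*_i+1$ and $y_j\geq y^*_j$, so $y_i+y_j>q$, which is impossible. Hence $r$ is critical.

\medskip
\noindent\emph{Necessity in $(ii)$.}
Let $r$ be critical, with $y$ and $I=\{1,2,3\}$ as in Definition~\ref{def:critical}, and let $d$ be the common value of $y_i-t_i$ on $I$. The slots of types in $I$ have costs in $d+\Z$, and exactly $q$ of them cost at most $d$. By Lemma~\ref{lem:frontier}, every slot of a type outside $I$ costs at least $d$.

Fix a ranking $P_0$. For an ordering $\sigma$ of $I$, let $P_\sigma$ place the three types in blocks according to $\sigma$, place all other students below them, and otherwise follow $P_0$. For a pool $S$ with $\abs{S}>q$, let $\lambda(S)$ be the $(q+1)$-th smallest cost among its slots, and let $T(S)$ be the set of types in $I$ that have a slot of this cost in $S$. Consider the cyclic pattern in which $1$ beats $2$, $2$ beats $3$, and $3$ beats $1$. If $\abs{T(S)}\leq2$, choose $\sigma(S)$ to agree with this pattern on $T(S)$. In all other cases choose it arbitrarily. Define
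\[
C(S)\coloneqq C_r^{P_{\sigma(S)}}(S).
\]
By Lemma~\ref{lem:gap}, $C$ is non-wasteful and promotes $r$-targeting diversity.

A tight mixed comparison in $S$ involves a filled slot and an unfilled slot of equal cost, and this cost must be $\lambda(S)$. We claim that when $T(S)=I$, there is no such comparison between two types in $I$. If $\lambda(S)\geq d+1$, then $S$ has more than $y_i$ students of each type $i\in I$. So it has $q$ slots that are cheaper than $\lambda(S)$, and no slot of cost $\lambda(S)$ is filled. If $\lambda(S)\leq d$, note that the slots in $S$ of types in $I$ that cost at most $d$ number at most $q$, and come before all other slots in the order of Lemma~\ref{lem:cost}. So they are all filled. This proves the claim.

Consequently, revealed priority follows the cyclic pattern between different types in $I$, runs from types in $I$ to types outside $I$, and follows $P_0$ in all other cases. So the weak axiom holds.

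Let $s_i$ be the $(y_i+1)$-th best student of type $i\in I$ under $P_0$. Take the pool of the best $y_1+1$ students of type~1, the best $y_2+1$ of type~2, and the best $y_3-1$ of type~3. It has $q+1$ members, and $s_1$ and $s_2$ occupy its only slots of the highest cost, $d+1$. So $s_2$ is rejected and $s_1\to s_2$. In the same way, $s_2\to s_3$ and $s_3\to s_1$. Hence $C\neq C^P_r$ for every $P$.
\end{proof}

\subsection{Proofs of Section \ref{sec:target}}

\begin{proof}[Proof of Theorem \ref{thm:target}]
We first check that $C^P_r$ satisfies Axioms~\ref{ax:target} and~\ref{ax:priority} at every order. Let $c_1,\ldots,c_L$ be a chain in which $c_k$ is won by $p_{k-1}$ and lost by $p_k$. By \eqref{eq:gap}, its total gap is at most $t_{p_0}-t_{p_L}$, which is zero if the chain is closed. By \eqref{eq:gap} and Lemma~\ref{lem:gap}$(i)$,
\[
g(c_2)+\cdots+g(c_L)\leq t_{p_1}-t_{p_L}\leq t_{p_1}<\ell(c_1)+1 .
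\]
Gaps are integers, so Axiom~\ref{ax:target} follows. For a sequence as in Axiom~\ref{ax:priority}, \eqref{eq:gap} bounds the total gap by zero. Equality would make every comparison tight and so produce a cycle in $P$.

Clearly $(i)$ implies $(iii)$. A violation of $(ii)$ involves at most $\kappa$ pools and is shared by any rule that agrees with $C$ on them. So $(iii)$ implies $(ii)$.

Now assume $(ii)$. Since $\kappa\geq2$, Lemma~\ref{lem:subst} applies. We will find $h\in\Z^n$ such that
\begin{equation}\label{eq:h}
0\leq h\leq y^*,\quad\text{and}\quad g(c)\leq h_i-h_j\ \text{ whenever $c$ is won by $i$ and lost by $j$.}
\end{equation}
Only mixed comparisons matter here. Given such an $h$, we have $\norm{h}\leq q$, so
\begin{equation}\label{eq:r}
r\coloneqq\frac1q\Bigl(h+\bigl(q-\norm{h}\bigr)u\Bigr)
\end{equation}
is a target, and it satisfies \eqref{eq:gap}. By Lemma~\ref{lem:gap}, $C$ promotes $r$-targeting diversity, and a cycle of $\to_r$ consists of tight comparisons, whose gaps sum to zero. Thus $C$ satisfies $r$-revealed preference of order $\min\{3,\kappa\}$. If $\kappa\geq3$, Theorem~\ref{thm:three}$(i)$ gives $C=C^P_r$ for some $P$. If $\kappa=2$, then $n\leq2$ or $q\leq2$, so $r$ is not critical and Theorem~\ref{thm:three}$(ii)$ gives the same conclusion. It remains to construct $h$.

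\medskip
\noindent\textbf{Case 1:} $q\leq2$.

Every mixed comparison has $w(c)+\ell(c)\leq1$. Set $h_i=1$ if type $i$ wins a comparison with gap one, and $h_i=0$ otherwise. If type $j$ loses a mixed comparison $c$ with $\ell(c)=0$, then $h_j=0$. Indeed, otherwise $c$ followed by a comparison with gap one would be a chain with total gap $w(c)+1$.

Now let $c$ be a mixed comparison won by $i$ and lost by $j$. If $\ell(c)=0$, then $g(c)=w(c)\leq h_i=h_i-h_j$. If $\ell(c)=1$, then $g(c)=-1\leq h_i-h_j$. Finally, a type with $y^*_i=0$ either has no students or loses a mixed comparison in $\cS$ with $\ell=0$, so it has $h_i=0$. This proves \eqref{eq:h}.

\medskip
\noindent\textbf{Case 2:} $q\geq3$.

Here $\kappa\geq\min\{n,q+1\}$. For a mixed comparison $c$ won by $i$ and lost by $j$, with admitted distribution $y$, define the \emph{adjusted gap}
\[
\hat g(c)\coloneqq g(c)-y^*_i+y^*_j=(y_i-y^*_i)-(y_j-y^*_j)-1 .
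\]
On a closed chain, gaps and adjusted gaps have the same total. If $y^*_i\geq1$ and $j\neq i$ has a student in $R$, then the pool $\cS$ provides a comparison won by $i$ and lost by $j$, with $\hat g=-1$ and $\ell=y^*_j$. We call it the \emph{baseline comparison} from $i$ to $j$.

\begin{claim}\label{cl:up}
Let $c$ be a mixed comparison won by $i$ and lost by $j$, with $\hat g(c)\geq1$. Then $\hat g(c)=1$ and type $i$ has a student in $R$. Moreover, there is a comparison $c'$ won by $i$ and lost by $j$ with $\hat g(c')=1$ and $w(c')=y^*_i$.
\end{claim}

\begin{proof}
Let $c=(s,s',S)$ and $y=\xi(C(S))$. Suppose that $y_i\leq y^*_i$. Then $y_j\leq y^*_j-2$, so $y_p\geq y^*_p+1$ for some type $p$. This type has a student in $R$, and it wins against $j$ in $S$ with an adjusted gap of at least two. Together with the baseline comparison from $j$ to $p$, this is a closed chain of length two with a positive total gap, a contradiction.

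Hence $y_i>y^*_i$, and some admitted student of type $i$ is in $R$. Replacing $s$ by her does not change the gap, so we may assume $s\in R$. Since $y^*_i<q$, type $i$ loses a baseline comparison $c_0$. Axiom~\ref{ax:target}, applied to the chain $c_0,c$, gives $g(c)\leq y^*_i$. Equivalently $\hat g(c)\leq y^*_j$, so $y^*_j\geq1$. The baseline comparison from $j$ to $i$ therefore exists. It forms a closed chain with $c$, so $\hat g(c)=1$.

Finally, remove a type-$j$ student from $Y^*$ and add $s$ and $s'$, both of whom are in $R$. By Lemma~\ref{lem:subst}, exactly one of $s$ and $s'$ is admitted from this pool. If it is $s'$, she wins against $s$ with adjusted gap $-1$. This comparison and $c$ have total gap zero, contrary to Axiom~\ref{ax:priority}. So $s$ is admitted, the admitted distribution is $y^*+\chi_i-\chi_j$, and we obtain $c'$.
\end{proof}

Let $D$ be the smallest set of types with the following two properties. It contains the loser of every mixed comparison with $\hat g=1$. If it contains the winner of a mixed comparison with $\hat g=0$, then it also contains the loser.

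By Claim~\ref{cl:up}, each $p\in D$ is the end of a chain $c_1,\ldots,c_L$ through types $p_0,p_1,\ldots,p_L=p$ such that $p_1,\ldots,p_L$ are distinct members of $D$, type $p_0$ has a student in $R$, and
\[
w(c_1)=y^*_{p_0},\qquad \hat g(c_1)=1,\qquad \hat g(c_2)=\cdots=\hat g(c_L)=0 .
\]
Call such a chain a \emph{witness} for $p$.

\begin{claim}\label{cl:seat}
Every $p\in D$ has $y^*_p\geq1$. Consequently, $\abs{D}\leq q$.
\end{claim}

\begin{proof}
Otherwise, take a shortest witness that ends at a type with no seat in $Y^*$. The distinct types $p_1,\ldots,p_{L-1}$ all have seats in $Y^*$, so $L\leq q+1$. Also $L\leq n$, and hence $L\leq\kappa$. The total gap is $1+y^*_{p_0}-y^*_{p_L}=w(c_1)+1$, contrary to Axiom~\ref{ax:target}.
\end{proof}

\begin{claim}\label{cl:nowin}
No type in $D$ wins a mixed comparison with $\hat g=1$.
\end{claim}

\begin{proof}
Suppose that $p\in D$ wins such a comparison against $p'$. Then $p'\in D$. Append this comparison to a witness for $p$. If $p'\neq p_0$, also append the baseline comparison from $p'$ to $p_0$, which exists by Claim~\ref{cl:seat}. The result is a closed chain with total gap at least one, all of whose types lie in $D\cup\{p_0\}$. Split it at repeated types into closed chains that visit no type twice. One of these has a positive total gap, and its length is at most $\min\{n,\abs{D}+1\}\leq\kappa$. This contradicts Axiom~\ref{ax:target}.
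\end{proof}

Let $h\coloneqq y^*-\sum_{p\in D}\chi_p$. By Claim~\ref{cl:seat}, $0\leq h\leq y^*$. For a mixed comparison won by $i$ and lost by $j$, the inequality in \eqref{eq:h} is equivalent to
\[
\hat g(c)\leq\mathbf 1[j\in D]-\mathbf 1[i\in D].
\]
This is automatic when $\hat g(c)\leq-1$, and it follows from the definition of $D$ when $\hat g(c)=0$. By Claim~\ref{cl:up}, the only other possibility is $\hat g(c)=1$. Then $j\in D$ by definition and $i\notin D$ by Claim~\ref{cl:nowin}. This proves \eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ident}]
For $(i)$, the inequalities are necessary by Lemma~\ref{lem:gap}. If $r$ satisfies them, then a cycle of $\to_r$ would have total gap zero. A Schur rule has consistent priorities of every order, so there is no such cycle, and Lemma~\ref{lem:gap}$(iii)$ supplies $P$.

For $(ii)$, take $h$ and $r$ from \eqref{eq:h} and \eqref{eq:r}, and $P$ with $C=C^P_r$. By Lemma~\ref{lem:cost}, $C$ admits students in increasing order of $k_S(s)-h_{\tau(s)}$, with ties broken by $P$. At most $\norm{h}\leq q$ students have a nonpositive value, so they are all admitted. The students with value $m\geq1$ make up round $m$.
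\end{proof}

\subsection{Proofs of Section \ref{sec:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $\kappa=\kappa(n,q)$, and suppose first that $\kappa=2$. Any one decision of a non-wasteful rule agrees with a Schur rule. Indeed, if $\abs{C(S)}=q$, take $r=\xi(C(S))/q$, rank $C(S)$ on top, and apply Lemma~\ref{lem:cost}. Since $\abs{\cS}\geq q+2$, some non-wasteful rule admits a student from $\cS$ and rejects her from a smaller pool. By Lemma~\ref{lem:subst}, it is not a Schur rule.

From now on $\kappa=\min\{n,q+1\}\geq3$ and $q\geq3$. Choose $b\in\Z^n_+$ with
\[
\norm{b}=q+1-\kappa\qquad\text{and}\qquad b_i\leq\xi_i(\cS)-3\ \text{ for all } i.
\]
If $\kappa=q+1$, take $b=0$. Otherwise $\kappa=n$, and $b$ exists because $\abs{\cS}-3n\geq q+1-n$. If $\kappa=3$, then $n=3$ and $\norm{b}=q-2\geq1$, and we label the types so that $b_3\geq1$.

\medskip
\noindent\emph{The rule.}
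Fix a ranking $P_0$, and compute the ranks $k_S(s)$ according to it. For $i\leq\kappa$, let $z_i$ be the worst student of type $i$ under $P_0$. Call all other students \emph{ordinary}. Define offsets by
\[
o(z_i)\coloneqq i+\tfrac43,\qquad o(s)\coloneqq\min\{\tau(s),\kappa\}\ \text{ for ordinary } s,
\]
and give student $s$ in pool $S$ the \emph{score}
\[
\kappa\bigl(k_S(s)-b_{\tau(s)}\bigr)+o(s).
\]
Let $C(S)$ consist of the $\min\{q,\abs{S}\}$ students with the lowest scores, with ties broken by $P_0$. For $p\in\{1,\ldots,\kappa\}$, define $C^p$ in the same way, except that the offset of $z_p$ is lowered to $p+\frac23$.

\begin{claim}\label{cl:cut}
Each $C^p$ is a Schur rule.
\end{claim}

\begin{proof}
Let $m=p$ if $p<\kappa$, and $m=0$ if $p=\kappa$. Put $h=b+\chi_1+\cdots+\chi_m$, so that $h\geq0$ and $\norm{h}\leq q$. The score under $C^p$ equals $\kappa(k_S(s)-h_{\tau(s)})+o'(s)$, where $o'(s)$ is the offset under $C^p$, increased by $\kappa$ if $\tau(s)\leq m$.

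We check that all values of $o'$ lie in $[m+1,\,m+\kappa+\frac23]$. For types $i\leq m$, they lie between $\kappa+1$ and $\kappa+m+\frac23$, because $z_m=z_p$ has the lowered offset. For types $i>m$, they are at least $m+1$. They are at most $\kappa+\frac43$ when $m\geq1$, and at most $\kappa+\frac23$ when $m=0$.

This interval is shorter than $\kappa$. So $C^p$ orders students first by $k_S(s)-h_{\tau(s)}$, then by $o'$, and then by $P_0$. Let $P$ rank students by increasing $o'$, with ties broken by $P_0$. Within each type, $P$ agrees with $P_0$. By Lemma~\ref{lem:cost}, $C^p=C^P_r$ with $r$ as in \eqref{eq:r}.
\end{proof}

\begin{claim}\label{cl:one}
For each pool $S$, there is at most one $p$ with $C^p(S)\neq C(S)$.
\end{claim}

\begin{proof}
The two rules differ only in that $C^p$ gives $z_p$ a lower score. So if $C^p(S)\neq C(S)$, then $z_p$ is rejected by $C$, and under $C^p$ she displaces the last student that $C$ admits. That student's score lies weakly between the two scores of $z_p$. It is therefore congruent modulo $\kappa$ to a number in $[p+\frac23,\,p+\frac43]$. The score of any student other than $z_p$ is an integer, or is congruent to $i+\frac43$ for some $i\in\{1,\ldots,\kappa\}\setminus\{p\}$. Hence the score of the last student that $C$ admits is congruent to $p+1$ modulo $\kappa$. This determines $p$.
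\end{proof}

By Claims~\ref{cl:cut} and~\ref{cl:one}, on any $\kappa-1$ pools $C$ agrees with one of the Schur rules $C^1,\ldots,C^\kappa$. Since $\kappa-1\geq2$, it has consistent priorities of order two. It thus has the two properties in Lemma~\ref{lem:subst}. The first gives $C(S\cup S')\subseteq C(S)\cup S'$, and the second then gives path independence.

\medskip
\noindent\emph{$C$ is not a Schur rule.}
Let $e=b+\chi_1+\cdots+\chi_\kappa$, so that $\norm{e}=q+1$. Each type $i\leq\kappa$ has at least $e_i+1$ ordinary students. An ordinary student of type $i\leq\kappa$ scores at most $2\kappa$ if her rank is at most $e_i$, and scores $2\kappa+i$ if her rank is $e_i+1$. Each pool below has $q+1$ students, all ordinary except for the one named.

\begin{enumerate}[label=$(\alph*)$]
\item Take a pool with distribution $e$ that contains $z_{\kappa-1}$. She scores $2\kappa+\frac13$ and is rejected. So type $\kappa$ wins against type $\kappa-1$ with gap $e_\kappa-e_{\kappa-1}$.

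\item Let $1\leq i\leq\kappa-2$. Starting from $e$, add one student of type $i$ and one of type $i+1$, and remove two students of other types. This is possible because either $\kappa\geq4$, or $i=1$ and $e_3\geq2$. Take a pool with this distribution that contains $z_i$. She scores $2\kappa+i+\frac43$, while everyone else scores at most $2\kappa+i+1$, so she is rejected. So type $i+1$ wins against type $i$ with gap $e_{i+1}-e_i$.

\item Take a pool with distribution $e+\chi_1-\chi_2$ that contains $z_\kappa$. She scores $2\kappa+\frac43$, while everyone else scores at most $2\kappa+1$, so she is rejected. So type $1$ wins against type $\kappa$ with gap $e_1-e_\kappa+1$.
\end{enumerate}

These comparisons form a closed chain through the types $\kappa,\kappa-1,\ldots,1,\kappa$. Its total gap is one, so $C$ violates Axiom~\ref{ax:target} at order $\kappa$. By Theorem~\ref{thm:target}, $C$ is not a Schur rule.
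\end{proof}

\end{document}
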